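\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\nr}[1]{\|#1\|}

\title{Equivariant injections between $\ell^p$ spaces of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a countable group and $V,V'$ finite dimensional vector spaces. Gournay showed that, for amenable $\Gamma$, an injective equivariant linear map of finite type $\ell^p(\Gamma;V)\to\ell^p(\Gamma;V')$ forces $\dim V\le\dim V'$. We find the exact range of this statement: it holds if and only if $p\ge2$ or $\Gamma$ is amenable. For every non-amenable group and every $p<2$ it fails even for maps with closed image. We then remove the finite type hypothesis. For bounded maps the inequality holds if and only if $p\ge2$ or $\Gamma$ is virtually finite-by-abelian; here ``only if'' is proved for all groups outside a class of amenable groups of which we know no member. For instance, on the Heisenberg group a convolution with summable kernel injects $\ell^p(\Gamma)^n$ into $\ell^p(\Gamma)$ for all $p<2$.
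\end{abstract}

\section{Introduction}

Let $\Gamma$ be a countable group, $V$ a finite dimensional complex vector space and $1\le p\le\infty$. The group acts on $\ell^p(\Gamma;V)$ by $(gx)(h)=x(g^{-1}h)$. A bounded linear equivariant map
\[
T:\ell^p(\Gamma;V)\to\ell^p(\Gamma;V')
\]
will be called a \emph{$\Gamma$-map}. If $p=2$ and $T$ is injective, von Neumann dimension gives $\dim V\le\dim V'$. Gromov \cite[p.~353]{Gro} asked whether, for other $p$, at least the existence of a $\Gamma$-isomorphism forces $\dim V=\dim V'$.

Gournay \cite{Go1} introduced an $\ell^p$ dimension for amenable groups in order to answer this. Say that $T$ is of \emph{finite type} if $Tx(g)=\sum_{s\in D}a_s\,x(gs)$ for a finite set $D\subset\Gamma$ and linear maps $a_s:V\to V'$. The main theorem of \cite{Go1} states that $\dim V\le\dim V'$ when $\Gamma$ is amenable and $T$ is injective and of finite type; its proof is amended in \cite{Go2}. Hayes \cite{Hay} extended $\ell^p$ dimension beyond amenable groups, and answered Gromov's question for $\mathcal R^\omega$-embeddable groups and $p<\infty$. His dimension is monotone under maps with dense image, rather than under injections. The obstructions to $\ell^p$ dimension due to Gaboriau (see \cite[\S1]{Go1}) and to Monod and Petersen \cite{MP} concern $p>2$.

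For injections the trouble turns out to lie in the range $p<2$. Our first result says exactly when Gournay's theorem holds.

\begin{teo}\label{t1}
For a countable group $\Gamma$ and $1\le p\le\infty$, the following are equivalent.
\begin{enumerate}
\item[(a)] $p\ge2$ or $\Gamma$ is amenable.
\item[(b)] The existence of an injective $\Gamma$-map of finite type $\ell^p(\Gamma;V)\to\ell^p(\Gamma;V')$ implies $\dim V\le\dim V'$.
\item[(c)] The existence of an injective $\Gamma$-map $\ell^p(\Gamma;V)\to\ell^p(\Gamma;V')$ with closed image implies $\dim V\le\dim V'$.
\end{enumerate}
If (a) fails, there is an $m$ such that for every $n$ some $\Gamma$-map of finite type $\ell^p(\Gamma)^n\to\ell^p(\Gamma)^m$ is injective and has closed image.
\end{teo}

So for $p<2$ no non-amenable group has a dimension satisfying the normalization and invariance properties of \cite{Go1}. The closest earlier result is Bartholdi's theorem \cite{Bar}: over the group ring of a non-amenable group, some matrix defines an injection of a free module into one of smaller rank. That injectivity concerns finitely supported functions, whereas Theorem \ref{t1} gives a lower bound on all of $\ell^p$. For groups containing a non-abelian free group, Willis \cite{Wil} had found convolution operators on $\ell^1(\Gamma)$ which are bounded below and not onto; see also Choi \cite{Choi}.

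When nothing is assumed of the injective map, amenability is no longer the dividing line. Let $\Delta$ be the FC-centre of $\Gamma$, the normal subgroup of elements with finite conjugacy class. Recall that $\Gamma$ is \emph{virtually finite-by-abelian} if some subgroup of finite index has finite commutator subgroup; for finitely generated groups this means virtually abelian. Call $\Gamma$ \emph{exceptional} if it is amenable, $\Delta$ is non-trivial, and $\Gamma/\Delta$ is infinite with no infinite abelian subgroup. No elementary amenable group is exceptional, by \cite{Chou} and \cite{HK}. We know of no exceptional group at all: it would provide an infinite amenable group without infinite abelian subgroups, and the existence of such a group appears to be open (\emph{cf.} \cite[\S4]{BGS}).

\begin{teo}\label{t2}
Let $\Gamma$ be a countable group and $1\le p\le\infty$.
\begin{enumerate}
\item[(a)] If $p\ge2$ or $\Gamma$ is virtually finite-by-abelian, the existence of an injective $\Gamma$-map $\ell^p(\Gamma;V)\to\ell^p(\Gamma;V')$ implies $\dim V\le\dim V'$.
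\item[(b)] In all other cases this implication is false, provided $\Gamma$ is not exceptional.
\item[(c)] If $\Gamma$ is amenable, not exceptional and not virtually finite-by-abelian, then for every $n$ there are $t_1,\dots,t_n\in\ell^1(\Gamma)$ such that
\[
\ell^p(\Gamma)^n\to\ell^p(\Gamma),\qquad (x_1,\dots,x_n)\mapsto x_1*t_1+\dots+x_n*t_n,
\]
is injective for all $1\le p<2$.
\end{enumerate}
\end{teo}

Thus, for $p<2$, finite support in Gournay's theorem cannot be weakened to summability, even on the Heisenberg group. Two points are left open. We do not decide the case of exceptional groups in Theorem \ref{t2} when $p<2$. We also do not know whether $m=1$ is always possible in Theorem \ref{t1}; it is when $\Gamma$ contains a non-abelian free group.

Finally, Gromov's question has a positive answer for every group. This uses only the easy case $p\ge2$ of Theorem \ref{t2}, and may well be known to specialists.

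\begin{cor}\label{c1}
For every countable $\Gamma$ and $1\le p\le\infty$, the spaces $\ell^p(\Gamma)^n$ and $\ell^p(\Gamma)^m$ are $\Gamma$-isomorphic only if $n=m$.
\end{cor}

All of this carries over to real vector spaces, by complexification in one direction and restriction of scalars in the other. The target in Theorem \ref{t2}(c) then has real dimension $2$.

\section{Definitions and properties of $\Gamma$-maps}

Convolution is written as a product. A group element is identified with its Dirac mass, the neutral element is $e$, and its Dirac mass is also written $1$. We put $\tau(a)=a(e)$. The norm $\nr{\cdot}_p$ is always that of a sequence space, so it decreases as $p$ grows, and $p'$ is the conjugate exponent.

The von Neumann algebra $L\Gamma$ consists of the $a\in\ell^2(\Gamma)$ for which left convolution is bounded on $\ell^2(\Gamma)$. On it $\tau$ is a faithful normal trace, and $\nr a_2^2=\tau(a^*a)$. Let $E$ be the orthogonal projection of $\ell^2(\Gamma)$ onto the conjugation invariant functions. Thus $E(a)$ vanishes outside $\Delta$, and on a finite conjugacy class it equals the average of $a$ over that class. On $L\Gamma$, $E$ is the centre-valued trace. The central support of $a\in L\Gamma$ is denoted by $z(a)$; it is the support projection of $E(a^*a)=E(aa^*)$.

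\begin{defi}
The group $\Gamma$ is \emph{collapsible} if for every $n$ there are $t_1,\dots,t_n\in\ell^1(\Gamma)$ such that $x\mapsto\sum_i x_it_i$ is injective on $\ell^p(\Gamma)^n$ for all $p<2$.
\end{defi}

If $T:\ell^p(\Gamma)^n\to\ell^p(\Gamma)^m$ is an injective $\Gamma$-map, then $n\le m$ in each of the following cases.
\begin{enumerate}
\item[P1] (Large exponents) $p\ge2$ (\emph{cf.} Proposition \ref{p1}).
\item[P2] (Amenability) $\Gamma$ is amenable, and $T$ is of finite type or has closed image (\emph{cf.} Proposition \ref{p2}).
\item[P3] (Commutativity) $\Gamma$ is virtually finite-by-abelian (\emph{cf.} Proposition \ref{p3}).
\end{enumerate}
In the opposite direction, the following hold.
\begin{enumerate}
\item[P4] (Expansion) If $\Gamma$ is not amenable and $p<2$, there are an $m\ge1$ and a $\Gamma$-map of finite type $\ell^p(\Gamma)^{2m}\to\ell^p(\Gamma)^m$ which is bounded below (\emph{cf.} Proposition \ref{p4}).
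\item[P5] (Amenable subgroups) If $\Gamma$ has an infinite amenable subgroup $H$ with $H\cap\Delta=\{e\}$, then $\Gamma$ is collapsible (\emph{cf.} Proposition \ref{p5}).
\item[P6] (Locally virtually abelian subgroups) If $[\Delta,\Delta]$ is infinite, or if $\Gamma/\Delta$ has an infinite locally finite subgroup, then $\Gamma$ is collapsible (\emph{cf.} Proposition \ref{p6}).
\end{enumerate}
These six properties give the results of the introduction.

\begin{proof}[Proof of Theorem \ref{t1}]
By P1 and P2, (a) implies (b) and (c). If (a) fails, let $T_1$ be the map given by P4 and put $T_{k+1}=T_1\circ(T_k\oplus T_k)$. Then $T_k:\ell^p(\Gamma)^{2^km}\to\ell^p(\Gamma)^m$ is of finite type and bounded below. Restrict it to $n$ coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part (a) is P1 and P3, and (b) follows from (c) and P4. In (c) the group is infinite, and there are three cases. If $\Delta$ is trivial, apply P5 with $H=\Gamma$. If $\Delta$ has finite index, then $[\Delta,\Delta]$ is infinite and P6 applies. Otherwise $\Gamma/\Delta$ has an infinite abelian subgroup. Either this subgroup is locally finite and P6 applies, or it has an element of infinite order, any lift of which generates a subgroup $H$ as in P5.
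\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
If $p\ge2$, apply P1 to the isomorphism and its inverse. If $p<2$, do the same with the adjoint, which is a $\Gamma$-isomorphism between $\ell^{p'}$ spaces.
\end{proof}

Properties P1--P3 are short and come first. Section \ref{sna} proves P4. Section \ref{scol} proves P5 and P6, apart from a construction in $L\Gamma$ which is deferred to Appendix \ref{sapp}.

\section{Proof of properties P1--P3}

In this section $T:\ell^p(\Gamma)^n\to\ell^p(\Gamma)^m$ is a $\Gamma$-map and $n>m$.

\begin{prop}\label{p1}
If $p\ge2$, then $T$ is not injective.
\end{prop}
\begin{proof}
As $\nr{x}_p\le\nr{x}_2$, there are $\xi_1,\dots,\xi_m\in\ell^2(\Gamma)^n$ such that $(Tx)_j(e)=\langle x,\xi_j\rangle$ for $x\in\ell^2(\Gamma)^n$. By equivariance, $(Tx)_j(g)=\langle x,g\xi_j\rangle$. The closed invariant subspace generated by one vector has von Neumann dimension at most $1$, so the closed span of the $g\xi_j$ has dimension at most $m<n$ (see \cite{Lu} for the properties of this dimension). Its orthogonal complement is therefore non-zero, and is contained in $\ker T$.
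\end{proof}

The first half of the next proposition is the theorem of \cite{Go1}, and further invariance results for amenable groups are found in \cite{Go2}. We include a direct proof for completeness.

\begin{prop}\label{p2}
Let $\Gamma$ be amenable. If $T$ is of finite type, it is not injective. In any case, $T$ is not bounded below.
\end{prop}
\begin{proof}
A map of finite type sends functions supported in a finite set $F$ to functions supported in $FD^{-1}$. For a F{\o}lner set $F$ we have $m|FD^{-1}|<n|F|$, which gives the first claim.

For the second we may assume $p<2$. Use the norms of $\ell^p(\Gamma\times\{1,\dots,n\})$ and $\ell^p(\Gamma\times\{1,\dots,m\})$, and suppose $\nr{Tx}_p\ge c\nr x_p$ with $c>0$. Given $\eps>0$, choose a finite $D$ outside which the images of the $n$ basis vectors at $e$ have norm at most $\eps$. Choose $F$ with $m|FD|\le(m+\frac12)|F|$. On $\cc^{F\times\{1,\dots,n\}}$ write $T=T'+R$, where $T'$ is the restriction of $Tx$ to $FD$. The columns of the matrix $R$ have $\ell^p$ norm at most $\eps$, and $W=\ker T'$ has dimension at least $|F|/2$.

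Let $P$ be the orthogonal projection onto $W$, and $\xi$ a standard complex Gaussian vector. For any matrix $B$, the expectation $\mathbb E\nr{B\xi}_p^p$ is a constant $\kappa_p$ times the sum of the $p$-th powers of the Euclidean norms of the rows of $B$. Right multiplication by $P$ shortens rows, and $p\le2$. Hence
\[
\mathbb E\nr{RP\xi}_p^p\le\kappa_p\sum_{\alpha,\beta}|R_{\alpha\beta}|^p\le\kappa_p\,n|F|\eps^p,
\qquad
\mathbb E\nr{P\xi}_p^p=\kappa_p\sum_\beta P_{\beta\beta}^{p/2}\ge\kappa_p\dim W.
\]
Since $T=R$ on $W$, we get $c^p\le2n\eps^p$, which is false for small $\eps$.
\end{proof}

\begin{prop}\label{p3}
If $\Gamma$ is virtually finite-by-abelian, then $T$ is not injective.
\end{prop}
\begin{proof}
Again let $p<2$. Let $\Gamma_0$ have finite index $k$ and finite commutator subgroup $N$, and put $G=\Gamma_0/N$. Restricting $T$ to the $N$-fixed vectors gives a $G$-map $\ell^p(G)^{kn}\to\ell^p(G)^{km}$. This is a matrix over the ring $\mathcal R$ of $G$-maps of $\ell^p(G)$. An element of $\mathcal R$ is convolution by its value at the Dirac mass $1$, which lies in $\ell^p(G)\subset\ell^2(G)$. As $G$ is abelian, $\mathcal R$ is commutative. Over a non-zero commutative ring, a matrix with more columns than rows kills a non-zero vector \cite{McC}. Applying the entries of such a vector of $\mathcal R^{kn}$ to $1$ gives a non-zero element of $\ker T$.
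\end{proof}

\section{P4 and non-amenable groups}\label{sna}

The role of the exponent $2$ is already visible for free groups.

\begin{ex}
\emph{If $\Gamma$ contains a non-abelian free group and $p<2$, one can take $m=1$ in Theorem \ref{t1}.} Let the elements $a_{ik}$, for $i\le n$ and $k\le d$, freely generate a subgroup, and put $Tx(g)=\sum_{i,k}x_i(ga_{ik})$. Joining each $g\in\Gamma$ to the points $(ga_{ik},i)$ of $\Gamma\times\{1,\dots,n\}$ gives a forest. Root each component in $\Gamma\times\{1,\dots,n\}$. Then $Tx(g)$ is the value of $x$ at the parent of $g$, plus the sum of its values at the $nd-1$ children of $g$. Each point $(h,i)$ has at least $d-1$ children and at most one parent, so H\"older's inequality gives
\[
\nr{Tx}_p\ge\big((d-1)^{1/p}-(nd)^{1-1/p}\big)\nr x_p.
\]
The constant is positive for large $d$.
\end{ex}

In general there is no tree. We replace parents and children by the comparison of values of a superharmonic weight, obtained by the iteration of Rubio de Francia \cite{RdF}. The map is built on the pattern of Tanner's codes \cite{Tan}, whose Euclidean version appears in \cite{GLR}. Its local ingredient is the following standard fact of compressed sensing (\emph{cf.} \cite{CT}). Here $|\cdot|$ is the Euclidean norm, and $v_J$ is the restriction of $v$ to a set $J$ of coordinates.

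\begin{lem}\label{rip}
There is a $\delta\in(0,1)$ such that, for all large $m$ and $d=3m$, some $m\times d$ matrix $A$ satisfies
\begin{equation}\label{erip}
|v|^2\le73\big(|Av|^2+|v_{J^c}|^2\big)\qquad\text{for all }v\in\cc^d\text{ and }|J|\le\delta d.
\end{equation}
\end{lem}
\begin{proof}
For a real standard Gaussian $m\times k$ matrix, the probability that the norm exceeds $\sqrt m+\sqrt k+t$ is at most $\exp(-t^2/2)$. If $k\le m$, the same bound holds for the probability that the least singular value is below $\sqrt m-\sqrt k-t$ \cite[Theorem II.13]{DS}.

Take $t=\sqrt m/4$ and $\delta\le1/48$, and let $G$ be an $m\times d$ Gaussian matrix. Outside an event of probability at most $\big(1+\binom d{\lfloor\delta d\rfloor}\big)\exp(-m/32)$, we have $\nr G\le3\sqrt m$ and $|Gv_J|\ge\frac12\sqrt m\,|v_J|$ for all $v$ and all $|J|\le\delta d$. This probability is less than $1$ if $\delta$ is small and $m$ is large. Then $A=G/(3\sqrt m)$ satisfies $|v_J|\le6|Av_J|\le6|Av|+6|v_{J^c}|$, and \eqref{erip} follows.
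\end{proof}

\begin{prop}\label{p4}
Let $\Gamma$ be non-amenable and $1\le p<2$. There are an $m\ge1$, a space $V$ with $\dim V\ge2m$ and a $\Gamma$-map of finite type $T:\ell^p(\Gamma;V)\to\ell^p(\Gamma;\cc^m)$ such that $\nr x_p\le16\nr{Tx}_p$ for all $x$.
\end{prop}
\begin{proof}
Put $\alpha=2(2-p)/p>0$. Choose $\theta\in(0,1)$ with $73^2\theta^\alpha\le\frac12$, and put $\rho=\delta\theta/2$. By Kesten's theorem \cite{Kes}, averaging over some finite symmetric subset of $\Gamma$ has norm less than $1$ on $\ell^2(\Gamma)$. List all the words of a large fixed length in this subset, each repeated the same number of times. This gives $s_1,\dots,s_d\in\Gamma$, with $d=3m$ as large as Lemma \ref{rip} requires, such that
\[
Mf(g)=\frac1d\sum_if(gs_i)=\frac1d\sum_if(gs_i^{-1})
\]
has norm at most $\rho$ on $\ell^2(\Gamma)$. Let $A$ be given by the lemma and $V=\ker A\subset\cc^d$, so that $\dim V\ge2m$. For $x:\Gamma\to V$ with coordinates $x_i$, put
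\[
\tilde x(g)=\big(x_i(gs_i)\big)_{i\le d}\in\cc^d,\qquad Tx(g)=A\tilde x(g).
\]
This map is of finite type. Both $V$ and $\cc^m$ carry their Euclidean norms.

\emph{First,} we build the weight. Let $x\neq0$, $a=\nr x_p^p$ and $b=\nr{Tx}_p^p$. Choose $f>0$ with $f^2\ge|x|^p+|Tx|^p$ pointwise and $\nr f_2^2\le2(a+b)$. The function $w=\sum_{k\ge0}(2\rho)^{-k}M^kf$ satisfies
\[
w\ge f,\qquad\nr w_2^2\le8(a+b),\qquad Mw\le2\rho\,w=\delta\theta\,w.
\]
By Markov's inequality, each of the sets
\[
P(h)=\{i: w(hs_i^{-1})>\theta w(h)\},\qquad Q(g)=\{i: w(gs_i)>w(g)\}
\]
has at most $\delta d$ elements. Put
\[
\omega=w^{-\alpha},\qquad X=\sum_h\omega(h)|x(h)|^2,\qquad Y=\sum_g\omega(g)|Tx(g)|^2.
\]
From $w\ge|x|^{p/2}$ we get $\omega|x|^2\le|x|^p$, so $X\le a<\infty$. In the same way $Y\le b$.

\emph{Second,} we show that $X\le Y$. Apply \eqref{erip} to $x(h)\in\ker A$ with $J=P(h)$. If $i\notin P(h)$ and $g=hs_i^{-1}$, then $\omega(h)\le\theta^\alpha\omega(g)$ and $x_i(h)=\tilde x_i(g)$. Therefore
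\[
X\le73\sum_h\sum_{i\notin P(h)}\omega(h)|x_i(h)|^2\le73\,\theta^\alpha\sum_g\omega(g)|\tilde x(g)|^2.
\]
Next apply \eqref{erip} to $\tilde x(g)$ with $J=Q(g)$. If $i\notin Q(g)$, then $\omega(g)\le\omega(gs_i)$. Therefore
\[
\sum_g\omega(g)|\tilde x(g)|^2\le73\Big(Y+\sum_g\sum_{i}\omega(gs_i)|x_i(gs_i)|^2\Big)=73(Y+X).
\]
Together these give $X\le\frac12(Y+X)$. As $X$ is finite, $X\le Y\le b$.

\emph{Last,} since $\omega^{-p/(2-p)}=w^2$, H\"older's inequality yields
\[
a=\sum(\omega|x|^2)^{p/2}\,\omega^{-p/2}\le X^{p/2}\Big(\sum w^2\Big)^{1-p/2}\le b^{p/2}\big(8(a+b)\big)^{1-p/2}.
\]
If $b\le a$, this gives $a\le16^{(2-p)/p}\,b\le16b$. So $a\le16b$ in every case.
\end{proof}

\section{P5, P6 and an averaging lemma}\label{scol}

For amenable groups, P2 shows that the kernels $t_i$ cannot be finitely supported. They will be obtained from Baire's theorem. The main tool is a variant of the classical averaging of an element of $L\Gamma$ over its conjugates. If $q>2$, this averaging can be imitated in $\ell^q$ by a single product $sru$, because the cross terms are negligible. Throughout this section $\Gamma$ is infinite.

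\begin{lem}\label{avg}
Let $2<q\le4$, $\beta=1-2/q$, $r\in\ell^2(\Gamma)$ and $N\ge1$. There are $s,u\in\ell^1(\Gamma)$ with $\nr s_1=1$, $\nr u_1=N$ and
\[
\nr{sru-E(r)}_q\le5N^{-\beta}\nr r_2.
\]
\end{lem}
\begin{proof}
Replacing $r$ by a truncation $r'$ changes the left-hand side by at most $(N+1)\nr{r-r'}_2$. So it suffices to obtain the constant $4$ when $r\ne0$ has finite support $B$. Put $r_0=r-E(r)$. We choose $g_1,\dots,g_N$ inductively, and write
\[
w_k=\sum_{j\le k}g_jr_0g_j^{-1},\qquad L_k=\sum_{j<k}g_krg_j^{-1},\qquad R_k=\sum_{j<k}g_jrg_k^{-1}.
\]
We require of $g_k$ that, for all $j<k$,
\begin{enumerate}
\item[(i)] $g_kB\cap g_jB=\emptyset$ and $Bg_k^{-1}\cap Bg_j^{-1}=\emptyset$;
\item[(ii)] $L_k$ and $L_j$ have disjoint supports, as do $R_k$ and $R_j$;
\end{enumerate}
and also that
\begin{enumerate}
\item[(iii)] $2\,\mathrm{Re}\langle g_kr_0g_k^{-1},w_{k-1}\rangle\le\nr r_2^2$.
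\end{enumerate}
Conditions (i) and (ii) exclude a finite set of values of $g_k$. As $E(r_0)=0$, the mean ergodic theorem gives a finitely supported probability measure $\sigma$ for which $v=\sum_g\sigma(g)\,gr_0g^{-1}$ satisfies $2\nr v_2\nr{w_{k-1}}_2\le\nr r_2^2$. Choose $h$ so that $h\cdot\mathrm{supp}\,\sigma$ misses the excluded set. The $\sigma$-average of the left-hand side of (iii) at $g_k=hg$ is $2\,\mathrm{Re}\langle hvh^{-1},w_{k-1}\rangle\le\nr r_2^2$. Hence a suitable $g_k$ exists.

By (iii), $\nr{w_N}_2^2\le2N\nr r_2^2$. By (i) and (ii), $\nr{\sum_kL_k}_q^q=\nr{\sum_kR_k}_q^q=\binom N2\nr r_q^q$. With $s=\frac1N\sum g_k$ and $u=\sum g_k^{-1}$ we have
\[
sru-E(r)=\frac1N\Big(w_N+\sum_kL_k+\sum_kR_k\Big).
\]
Its $\ell^q$ norm is at most $(\sqrt2\,N^{-1/2}+2N^{-\beta})\nr r_2$, and $\beta\le\frac12$.
\end{proof}

\begin{lem}\label{baire}
Let $\II$ be a closed left ideal of $\ell^1(\Gamma)$. Suppose that for all $n$, $t\in\II^n$, $q\in(2,4]$ and $\eps>0$ there are $t'\in\II^n$, $y\in\II$ and $\psi\in\ell^2(\Gamma)$ such that, for all $i$,
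\begin{equation}\label{ecrit}
\nr{t_i'-t_i}_1<\eps,\qquad\nr y_1<\eps,\qquad\nr{t_i'\psi}_q<\eps,\qquad\nr{y\psi-1}_q<\eps.
\end{equation}
Then, for $t$ in a dense $G_\delta$ subset of $\II^n$, the map $x\mapsto\sum x_it_i$ is injective on $\ell^p(\Gamma)^n$ for all $p<2$. In particular $\Gamma$ is collapsible.
\end{lem}
\begin{proof}
For $j\le n$ and $k\ge1$, put $q_k=2+1/k$. Let $U_{jk}$ be the set of $t\in\II^n$ for which some $\psi\in\ell^2(\Gamma)$ satisfies
\[
\nr{t_j\psi-1}_{q_k}<1/k\qquad\text{and}\qquad\nr{t_i\psi}_{q_k}<1/k\quad(i\ne j).
\]
This set is open, since $\nr{a\psi}_{q}\le\nr a_1\nr\psi_2$. It is dense: take $\eps<1/(2k)$ in \eqref{ecrit} and add $y$ to the $j$-th entry of $t'$.

Let $t$ lie in all the $U_{jk}$, and suppose $\sum x_it_i=0$ with $x_i\in\ell^p(\Gamma)$ and $p<2$. For $\psi\in\ell^2(\Gamma)$ we have $\sum_i\tau(x_i(t_i\psi))=\tau((\sum_i x_it_i)\psi)=0$, all the series being absolutely convergent. Take $\psi$ as in the definition of $U_{jk}$, with $k$ so large that $q_k\le p'$. H\"older's inequality gives $|x_j(e)|\le k^{-1}\sum_i\nr{x_i}_p$. Hence $x(e)=0$. The kernel is $\Gamma$-invariant, so $x=0$.
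\end{proof}

To check \eqref{ecrit}, we look for an $r$ which is almost killed by the $t_i'$, but not by all of $\II$. Lemma \ref{avg} costs a fixed power of the size of $r$. In the next proof, this cost is beaten by giving $t'$ a zero of high order inside the spectrum of a random walk.

\begin{prop}\label{p5}
If $\Gamma$ has an infinite amenable subgroup $H$ with $H\cap\Delta=\{e\}$, then $\Gamma$ is collapsible.
\end{prop}
\begin{proof}
Let $\II$ be the set of functions in $\ell^1(\Gamma)$ with sum zero on each coset $gH$. It is a closed left ideal, it is stable under right convolution by $\ell^1(H)$, and it is the closed span of the elements $g(h-1)$ with $g\in\Gamma$, $h\in H$. Fix $t\in\II^n$, $q$ and $\eps$. Put $\beta=1-2/q$ and fix an integer $K\ge1+1/\beta$.

By Reiter's condition, there is a probability measure $\mu_0$ on $H$ with $\nr{t_i\mu_0}_1<3^{-K}\eps$ for all $i$. After a small perturbation, its support is all of $H$. Then $\mu=\mu_0\mu_0^*$ is a symmetric probability measure with support $H$, and $\nr{t_i\mu}_1<3^{-K}\eps$.

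Let $\nu$ be the spectral measure of $\mu\in LH$ with respect to $\tau$. By Kesten's theorem, $1$ is in the support of $\nu$. It is not an atom, since a vector fixed by $\mu$ is $H$-invariant and $H$ is infinite. So $\nu$ charges a compact interval contained in $(\frac12,1)$. Bisect this interval repeatedly, always keeping a half of largest measure. The limit point $\lambda\in(\frac12,1)$ satisfies
\begin{equation}\label{emass}
\nu([\lambda-\theta,\lambda+\theta])\ge c\,\theta\qquad\text{for some $c>0$ and all small $\theta>0$.}
\end{equation}
Put $b=(1-\mu/\lambda)^K$ and $t_i'=t_ib\in\II$. Expanding the power gives $\nr{t_i'-t_i}_1\le3^K\nr{t_i\mu}_1<\eps$.

Now let $\theta\to0$; implied constants will not depend on $\theta$. Let $P\in LH$ be the spectral projection of $\mu$ for $[\lambda-\theta,\lambda+\theta]$, and put $r=P/\tau((1-\mu)P)$. We have $\nr P_2^2=\tau(P)$, and $\tau((1-\mu)P)\ge\frac12(1-\lambda)\tau(P)$ for small $\theta$. So \eqref{emass} gives
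\[
\nr r_2=O(\theta^{-1/2}),\qquad\nr{br}_2\le(2\theta)^K\nr r_2=O(\theta^{K-1/2}).
\]
The function $(1-\mu)r$ is supported in $H$ and takes the value $1$ at $e$. Since $H\cap\Delta=\{e\}$, it follows that $E((1-\mu)r)=1$. Apply Lemma \ref{avg} to $(1-\mu)r$ with $N=\lceil\theta^{-1/\beta}\rceil$, and put
\[
y=\frac\eps3\,s(1-\mu)\in\II,\qquad\psi=\frac3\eps\,ru.
\]
Then $\nr y_1<\eps$, and
\[
\nr{y\psi-1}_q=O(\theta^{1/2}),\qquad
\nr{t_i'\psi}_q\le\frac3\eps\nr{t_i}_1\nr{br}_2\,N=O(\theta^{K-1/2-1/\beta})=O(\theta^{1/2}).
\]
Thus \eqref{ecrit} holds for small $\theta$, and Lemma \ref{baire} applies.
\end{proof}

Under the hypothesis of P6, the element $r$ can be killed exactly.

\begin{prop}\label{p6}
If $[\Delta,\Delta]$ is infinite, or if $\Gamma/\Delta$ has an infinite locally finite subgroup, then $\Gamma$ is collapsible.
\end{prop}
\begin{proof}
Theorem \ref{tapp} provides self-adjoint $y_k\in\ell^1(\Gamma)$ with $y_jy_k=0$ for $j\ne k$ and $\tau(z(y_k))\to1$. Let $\II$ be the closed left ideal they generate, and fix $t\in\II^n$, $q$ and $\eps$. For large $k$ there are $t_i'\in\sum_{j<k}\ell^1(\Gamma)y_j$ with $\nr{t_i'-t_i}_1<\eps$. For large $k$ and then small $\eta>0$, the central projection $z=\un_{[\eta,\infty)}(E(y_k^2))$ satisfies $\nr{z-1}_2<\eps/2$.

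Put $r=y_k\,z\,E(y_k^2)^{-1}\in L\Gamma$. Then $t_i'r=0$ and $E(y_kr)=z$. Lemma \ref{avg}, applied to $y_kr$ with $N$ large, gives $\nr{sy_kru-z}_q<\eps/2$. So \eqref{ecrit} holds with $y=\kappa\,sy_k$ and $\psi=\kappa^{-1}ru$, for any small $\kappa>0$.
\end{proof}

\appendix
\section{Orthogonal elements of $\ell^1(\Gamma)$ with large central support}\label{sapp}

The construction below relies on a smooth functional calculus in $\ell^1$, an idea going back to Dixmier \cite{Dix}. Smooth cut-offs play a related role for $\zz$ in \cite{MP}. The additional point here is to keep control of central supports.

\begin{teo}\label{tapp}
Suppose that $[\Delta,\Delta]$ is infinite, or that $\Gamma/\Delta$ has an infinite locally finite subgroup. Then there are self-adjoint $y_1,y_2,\ldots\in\ell^1(\Gamma)$ with $y_jy_k=0$ for $j\ne k$ and $\tau(z(y_k))\to1$.
\end{teo}

In the first case put $H=\Delta$. In the second, let $H$ be the preimage in $\Gamma$ of the locally finite subgroup. Write $M=LH$, and let $Z$ be the centre of $L\Gamma$, so that $Z\subset L\Delta\subset M$.

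Let $K\subset H$ be a finitely generated subgroup. Then $K_0=K\cap\Delta$ has finite index in $K$, so it is finitely generated, and its centralizer in $\Gamma$ has finite index. Hence $K$ has a subgroup $\zz^d$ of finite index. Let $\Sw(K)\subset\ell^1(K)$ be the $*$-algebra of functions on $K$ which decay faster than every power of the word length. Let $\Al\subset\ell^1(H)$ be the union of all the $\Sw(K)$. It is a $*$-algebra containing $\cc H$.

\begin{lem}\label{smooth}
We have $E(\Al)\subset\Al$. If $h\in\Al$ is self-adjoint and $\phi\in C^\infty(\mathbb R)$, then $\phi(h)\in\Al$.
\end{lem}
\begin{proof}
Let $a\in\Sw(K)$, and let $a_0\in\Sw(K_0)$ be its restriction to $K_0$. Then $E(a)=E(a_0)$ is the average of the finitely many conjugates $ga_0g^{-1}$, $g\in\Gamma$. Each of them lies in $\Sw(gK_0g^{-1})$, and $gK_0g^{-1}\subset\Delta\subset H$.

For the second claim, decompose $\ell^2(K)$ along the left cosets of $\zz^d$ and apply the Fourier transform. This embeds $LK$ in an algebra of bounded matrix-valued functions on $\mathbb T^d$, and $\Sw(K)$ consists exactly of the elements of $LK$ which are smooth functions. The map $B\mapsto\phi(B)$ is smooth on Hermitian matrices.
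\end{proof}

\begin{lem}\label{corner}
There is no non-zero projection $f\in M$ with $fMf=Zf$.
\end{lem}
\begin{proof}
By a theorem of Kaniuth \cite{Kan} (see also \cite{Sm}), the von Neumann algebra of a countable group has a non-zero abelian projection only if the FC-centre of that group has finite index and finite commutator subgroup. This settles the first case.

In the second case $H/\Delta$ is infinite. Suppose $fMf=Zf$ with $f\ne0$. Cutting $f$ by a central projection, we may assume $E(f)\ge\eta\,z(f)$ for some $\eta>0$. For $g\in H$ write $fgf=c_gf$ with $c_g\in Zz(f)$. Then $c_gE(f)=E(fg)$, so
\[
\nr{fgf}_2\le\nr{c_g}_2\le\eta^{-1}\nr{E(fg)}_2\le\eta^{-1}\nr{f|_{\Delta g^{-1}}}_2.
\]
The last quantity tends to $0$ as $g\Delta$ leaves the finite subsets of $H/\Delta$. Hence for every $N$ there are $g_1,\dots,g_N\in H$ with $\nr{fg_i^{-1}g_jf}_2\le1/N$ for $i\ne j$. The element $a=\sum g_ifg_i^{-1}$ then satisfies
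\[
N^2\tau(f)^2=\tau(a)^2\le\tau(a^2)\le N\tau(f)+1,
\]
which is false for large $N$.
\end{proof}

Write $l(a)$ for the range projection of $a\in M$.

\begin{lem}\label{split}
Let $a\in\Al$ with $z(a)=1$, and let $\eps>0$. There are $y=y^*$ and $a'$ in $\Al$ such that
\[
l(y)\le l(a),\qquad l(a')\le l(a),\qquad ya'=0,\qquad z(a')=1,\qquad\tau(z(y))>1-\eps.
\]
\end{lem}
\begin{proof}
Put $\pi=l(a)$. Let $W$ be the real vector space of self-adjoint $h\in\Al$ with $h=\pi h\pi$ and $E(h)=0$.

\emph{First,} we show that the supremum of the $z(h)$, $h\in W$, is $1$. Otherwise some non-zero projection $z_0\in Z$ kills $W$. Shrinking it, we may assume that $E(aa^*)z_0$ is invertible in $Zz_0$. For self-adjoint $x\in\cc H$, the element $E(aa^*)\,axa^*-E(axa^*)\,aa^*$ belongs to $W$. Hence
\[
z_0\,axa^*=\Phi(x)\,aa^*,\qquad\text{where }\Phi(x)=z_0E(aa^*)^{-1}E(axa^*)\in Z.
\]
By linearity and weak continuity, this holds for all $x\in M$. For small $\eta>0$ the projection $f=z_0\un_{[\eta,\infty)}(aa^*)$ is non-zero. Put $v=f(aa^*)^{-1/2}a\in M$. Then $vv^*=f$ and $vxv^*=\Phi(x)f$ for all $x\in M$. So $fMf=vMv^*=Zf$, contradicting Lemma \ref{corner}.

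\emph{Second,} let $h,h'\in W$. The projections $(z(h)\vee z(h'))-z(h+th')$, $t\in\mathbb R$, are pairwise orthogonal, since the product of two of them kills both $h$ and $h'$. So all but countably many of them vanish. Together with the first step, this gives a single $h\in W$ with $\tau(z(h))>1-\eps$. As $E(h)=0$, the positive and negative parts of $h$ have the same central support, namely $z(h)$. Hence, for small $\eta>0$, the central support of $\un_{(\eta,\infty)}(h)$ has trace greater than $1-\eps$.

\emph{Last,} let $\phi,\chi\ge0$ be smooth functions which are non-zero exactly on $(\eta,\infty)$ and on $(-\infty,\eta)$ respectively. Put $y=\phi(h)$ and $a'=\chi(h)a$; both are in $\Al$ by Lemma \ref{smooth}. Then $ya'=0$, $\tau(z(y))>1-\eps$ and $l(y)\le l(h)\le\pi$. Since $\pi$ commutes with $h$, also $l(a')\le\pi$. Suppose that a projection $z_1\in Z$ kills $a'$. Then $\chi(h)z_1\pi=0$, so $z_1\pi\le\un_{[\eta,\infty)}(h)$, and thus $z_1h\ge\eta\,z_1\pi$. Applying $E$ gives $z_1E(\pi)=0$. As $z(\pi)=1$, we get $z_1=0$. Hence $z(a')=1$.
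\end{proof}

\begin{proof}[Proof of Theorem \ref{tapp}]
Start from $a_0=1$, and obtain $y_k$ and $a_k$ by applying Lemma \ref{split} to $a_{k-1}$ with $\eps=1/k$. For $j<k$ we have $l(y_k)\le l(a_j)$ and $y_ja_j=0$. Hence $y_jy_k=0$, and taking adjoints gives $y_ky_j=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bar} L.~Bartholdi, \emph{Amenability of groups is characterized by Myhill's theorem}, with an appendix by D.~Kielak, J. Eur. Math. Soc. \textbf{21} (2019).
\bibitem{BGS} A.~Berenstein, K.~Gannon and S.~Song, \emph{Model theory of convolution algebras}, arXiv:2608.04308.
\bibitem{CT} E.~Cand\`es and T.~Tao, \emph{Decoding by linear programming}, IEEE Trans. Inform. Theory \textbf{51} (2005).
\bibitem{Choi} Y.~Choi, \emph{Group representations with empty residual spectrum}, arXiv:0906.2854.
\bibitem{Chou} C.~Chou, \emph{Elementary amenable groups}, Illinois J. Math. \textbf{24} (1980).
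\bibitem{DS} K.~Davidson and S.~Szarek, \emph{Local operator theory, random matrices and Banach spaces}, Handbook of the geometry of Banach spaces, Vol.~I, North-Holland, 2001.
\bibitem{Dix} J.~Dixmier, \emph{Op\'erateurs de rang fini dans les repr\'esentations unitaires}, Publ. Math. IH\'ES \textbf{6} (1960).
\bibitem{Go1} A.~Gournay, \emph{A dynamical approach to von Neumann dimension}, arXiv:1006.1848.
\bibitem{Go2} A.~Gournay, \emph{Further properties of $\ell^p$ dimension}, arXiv:1202.5266.
\bibitem{Gro} M.~Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps, I}, Math. Phys. Anal. Geom. \textbf{2} (1999).
\bibitem{GLR} V.~Guruswami, J.~Lee and A.~Razborov, \emph{Almost Euclidean subspaces of $\ell_1^N$ via expander codes}, Combinatorica \textbf{30} (2010).
\bibitem{HK} P.~Hall and C.~Kulatilaka, \emph{A property of locally finite groups}, J. London Math. Soc. \textbf{39} (1964).
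\bibitem{Hay} B.~Hayes, \emph{An $l^p$-version of von Neumann dimension for Banach space representations of sofic groups}, arXiv:1110.5390.
\bibitem{Kan} E.~Kaniuth, \emph{Der Typ der regul\"aren Darstellung diskreter Gruppen}, Math. Ann. \textbf{182} (1969).
\bibitem{Kes} H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959).
\bibitem{Lu} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.
\bibitem{McC} N.~McCoy, \emph{Remarks on divisors of zero}, Amer. Math. Monthly \textbf{49} (1942).
\bibitem{MP} N.~Monod and H.~D.~Petersen, \emph{An obstruction to $\ell^p$-dimension}, arXiv:1207.1199.
\bibitem{RdF} J.~L.~Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984).
\bibitem{Sm} M.~Smith, \emph{Regular representations of discrete groups}, J. Funct. Anal. \textbf{11} (1972).
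\bibitem{Tan} R.~M.~Tanner, \emph{A recursive approach to low complexity codes}, IEEE Trans. Inform. Theory \textbf{27} (1981).
\bibitem{Wil} G.~Willis, \emph{Translation invariant functionals on $L^p(G)$ when $G$ is not amenable}, J. Austral. Math. Soc. Ser. A \textbf{41} (1986).
\end{thebibliography}

\end{document}
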